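\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{ad}{Addendum}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Focal points and the comparison of viscosity and variational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-convex Hamilton-Jacobi equation with a semi-concave initial condition, Bernard proved that the viscosity solution lies below the variational solution during a short time. We replace the smallness of time by a geometric condition: the inequality holds until a characteristic of negative Maslov index passes below a singularity at which the viscosity solution is not semi-concave. The variational solution is itself semi-concave wherever the index is non-negative. Under a one-sided Riccati inequality, we also obtain an exact formula for the viscosity solution: it is the lower envelope of the convexified wave front. Examples show that the time bounds are attained.
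\end{abstract}

\section{Introduction}

This paper compares two weak solutions of the equation
\begin{equation}\tag{HJ}\label{HJ}
\partial_t u+H(t,x,\partial_x u)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,\infty[\times\Rm^d$: the viscosity solution $v$, and the variational solution $g$ given by the minmax method of Sikorav and Chaperon \cite{Ch}. The second is built from the Hamiltonian system
\begin{equation}\tag{HS}\label{HS}
\dot q=\partial_pH(t,q,p),\qquad \dot p=-\partial_xH(t,q,p).
\end{equation}
The Hamiltonian need not be convex in $p$. Our standing assumptions are the following.

\begin{hyp}\label{h1}
The function $H$ is $C^2$, and it is bounded, together with its first and second derivatives, on each set $\{|p|\leq R\}$. For some constant $A$,
$$
|\partial^2_{(x,p)}H|\leq A,\qquad |\partial_{(x,p)}H|\leq A(1+|p|),\qquad |H|\leq A(1+|p|)^2 .
$$
\end{hyp}

\begin{hyp}\label{h2}
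The function $u_0$ is Lipschitz, and $d^2u_0\leq\Gamma$ in the sense of distributions, where $\Gamma$ is a continuous field of symmetric matrices on $\Rm^d$.
\end{hyp}

One can take $\Gamma=BI$ if $u_0$ is $B$-semi-concave, and $\Gamma=d^2u_0$ if $u_0$ is $C^2$.

The two solutions agree when $H$ is convex or concave in $p$ \cite{J,R1}. Among Hamiltonians $H(p)$, Roos \cite{R2} showed that no others have this property. For general $H$ and $B$-semi-concave $u_0$, Bernard \cite[Theorem 1]{B} proved that $v$ and $g$ are semi-concave, and that $v\leq g$, on an interval $[0,T(B)[$. Here $T(B)$ is a common existence time for the classical solutions with $|d^2f_0|\leq B$. For $H=H(p)$ it can be taken equal to $1/(AB)$, see \cite{R2}. The proof writes $g$ as an infimum of classical solutions, and so cannot go past their life span. Our aim is to find what actually ends the inequality.

We write $Du$ for the Clarke differential of $u$. A \emph{characteristic} is a solution $(q,p)$ of (\ref{HS}) on an interval $[0,t]$ with $p(0)\in Du_0(q(0))$. It \emph{ends} at $(t,q(t))$, and its \emph{action} is
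$$
a=u_0(q(0))+\int_0^t \big(p\cdot\dot q-H(s,q,p)\big)\,ds .
$$
A time $s$ is \emph{focal} if the linearized system has a non-zero solution with $\delta p(0)=\Gamma(q(0))\delta q(0)$ and $\delta q(s)=0$. The \emph{index} of the characteristic is the relative Morse index of the action, defined in Section \ref{secindex}. It is a Maslov index \cite{V1}. It vanishes for $t=0$ and changes only at focal times. At a simple focal time, it goes up by one if $\partial_p^2H[\delta p]^2>0$ and down by one if $\partial_p^2H[\delta p]^2<0$.

We call $z=(t,x)$, $t>0$, a \emph{defective point} if some $(\eta,p)\in Dv(z)$ satisfies $\eta+H(z,p)>0$. A point near which $v$ is semi-concave is not defective.

\begin{thm}\label{thm1}
Let $T\in\,]0,\infty]$. Assume that no characteristic of negative index ends at a defective point $z\in\,]0,T[\times\Rm^d$ with action $a<v(z)$. Then
$$
v\leq g\quad\text{on } [0,T[\times\Rm^d .
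$$
\end{thm}

The semi-concavity of $g$ is governed by a pointwise condition, again with no restriction on time.

\begin{thm}\label{thm2}
Let $z_0=(t_0,x_0)$, $t_0>0$. Assume that all characteristics ending at $z_0$ with action $a\leq g(z_0)$ have non-negative index. Then $g$ is semi-concave, and is a viscosity super-solution, in a neighborhood of $z_0$.
\end{thm}

Let $T^*$ be the infimum of the times at which some characteristic has negative index. It is determined by the flow (\ref{HS}) and its linearization. Let $T^v$ be the supremum of the times $T$ such that $v$ is locally semi-concave on $]0,T[\times\Rm^d$.

\begin{cor}\label{cor1}
The solution $g$ is locally semi-concave on $]0,T^*[\times\Rm^d$, and $v\leq g$ on $[0,\max(T^*,T^v)[\times\Rm^d$. If $\Gamma=BI$, then $T^*\geq T(B)$.
\end{cor}

The remaining inequality of \cite{B}, namely $g\leq f$ for Lipschitz classical solutions $f$ with $f_0\geq u_0$, follows from monotonicity for as long as $f$ exists. Unlike $T(B)$, the time $T^*$ is often infinite:

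\begin{cor}\label{cor2}
Let $H=H(p)$ and let $u_0$ be $C^2$. Assume that for each $q$ there is a subspace $E_q\subset\Rm^d$ such that $d^2u_0(q)\leq0$ on $E_q$ and $d^2H(du_0(q))$ is positive definite on $E_q^\perp$. Then $g$ is locally semi-concave, and $v\leq g$, for all positive times.
\end{cor}

The extreme cases $E_q=0$ and $E_q=\Rm^d$ are those of the two Hopf formulas. An intermediate case is $H=(p_1^2-p_2^2)/2$ with $u_0$ concave in $x_2$ and arbitrary in $x_1$. No splitting of $u_0$ as in \cite{BC} is required.

We now turn to $v$. Consider quadruples $(t,x,p,a)$, transported by (\ref{HS}) and by $\dot a=p\cdot\dot q-H$. The \emph{wave front} $\mW$ is the forward orbit of
$$
\mW_0=\{(0,x,p,u_0(x)) : x\in\Rm^d,\ p\in Du_0(x)\}.
$$
The \emph{convexified front} $\widehat{\mW}$ is the smallest forward invariant set which contains $\mW_0$ and whose fiber over each $(t,x)$ is convex in $(p,a)$. Its points are obtained from $\mW_0$ by finitely many steps of transport and averaging.

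\begin{thm}\label{thm3}
Let $B(t)$, $t\in[0,T]$, be a $C^2$ path of non-negative symmetric matrices such that $d^2u_0\leq B(0)$ and, at every $(t,x,p)$,
\begin{equation}\label{ric}
\dot B+\partial^2_{xx}H+\partial^2_{xp}H\,B+B\,\partial^2_{px}H+B\,\partial^2_{pp}H\,B\geq0 .
\end{equation}
Then $v$ and $g$ are semi-concave on $[0,T]\times\Rm^d$, with $\partial_x^2v\leq B(t)$ and $\partial_x^2g\leq B(t)$, and on this set
$$
v(t,x)=\inf\{a:(t,x,p,a)\in\widehat{\mW}\},\qquad
g(t,x)=\min\{a:(t,x,p,a)\in\mW\}.
$$
\end{thm}

In this range, the inequality $v\leq g$ is thus the inclusion $\mW\subset\widehat{\mW}$, and the difference $g-v$ is exactly what is gained by averaging. The formula for $g$ was known for $t<T(B)$, see \cite{B,R2}.

\begin{ad}\label{ad1}
If $u_0$ is $B_0$-semi-concave, $\partial^2_{pp}H\geq-A_2$, $|\partial^2_{xp}H|\leq A_1$ and $\partial^2_{xx}H\geq-A_0$, with $A_i\geq0$, then Theorem \ref{thm3} applies as long as the solution of
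$$
\dot b=A_2b^2+2A_1b+A_0,\qquad b(0)=B_0,
$$
is finite. For every Hamiltonian $H=H(p)$, with $A_2$ the best constant, the resulting time $1/(A_2B_0)$ is the optimal life span of semi-concavity for this class of initial conditions.
\end{ad}

One may hope that the inequality survives somewhat longer than these results say, or that $v$ is semi-concave up to $T^*$. Both hopes are false.

\begin{prop}\label{propex}
In dimension one, each of the following occurs.
\begin{enumerate}
\item $T^*=T^v=1$, Theorem \ref{thm3} applies for all $T<1$, and there are times $t_n\downarrow1$ with $v(t_n,0)>g(t_n,0)$.
\item $T^*=\infty$ and $T^v<\infty$.
\item $T^v=\infty$, and $g$ is not locally semi-concave for all times, so that $T^*<\infty$.
\end{enumerate}
\end{prop}

Two limitations should be noted. The condition of Theorem \ref{thm1} is sufficient but not necessary: it can fail for concave Hamiltonians, for which $v=g$. Moreover, \cite{B} allows any variational resolution, while we use the minmax one. The distinction does not arise before $T(B)$, where all resolutions give the same $g$ by \cite[Section 4]{B}.

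The generating families and their minmax are taken from \cite{Ch,V2,W1,R1}, and the idea of following a minmax value along a deformation from Viterbo \cite{V2}. What we add is the use of the Morse index of the selected critical point, which bounds the Hessian of a regularization of $v$. Conditions under which a graph selector is a viscosity solution were studied by McCaffrey \cite{MC}. Theorem \ref{thm3} replaces the classical solutions of \cite{B} by quadratic super-solutions and, like \cite{B}, relies on the iteration theorem of Wei \cite{W1}. Averages of characteristics appear, for non-convex equations, in the work of Evans \cite{E}.

Section \ref{secCauchy} collects the definitions, and Section \ref{secMorse} contains two lemmas of Morse theory. Theorem \ref{thm1} is proved in Section \ref{secthm1}, Theorem \ref{thm2} and the corollaries in Section \ref{secthm2}, and Theorem \ref{thm3} with its addendum in Section \ref{secthm3}. The examples are in Section \ref{secex}. A regularization lemma is left to the appendix.

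\section{The Cauchy problem}\label{secCauchy}

Fix a finite horizon $T$. The number $L=(\mathrm{Lip}(u_0)+1)e^{AT}-1$ bounds the momenta of the characteristics and the Lipschitz constants of $v_t$ and $g_t$ for $t\leq T$. Multiplying $H$ by a cutoff function of $p$ equal to $1$ on $\{|p|\leq L+1\}$ changes neither the characteristics nor the two solutions \cite{R1}. Up to the end of the proof of Theorem \ref{thm2}, and in the appendix, we therefore assume that $H$ and its first two derivatives are bounded.

\subsection{Characteristics and their index}\label{secindex}

We use Chaperon's broken trajectories, see \cite{W1,R1}. For $N\geq2$ large and $0\leq s'-s\leq T/N$, the flow $(q,p)\mapsto(Q,P)$ from time $s$ to time $s'$ has a generating function $F_s^{s'}(Q,p)$. It is $C^2$ in all variables, $F_s^s=0$, and
$$
\partial_QF=P-p,\quad \partial_pF=q-Q,\quad \partial_{s'}F=-H(s',Q,P),\quad \partial_sF=H(s,q,p).
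$$
For $z=(t,x)$, put $t_i=it/N$, $q_N=x$, $\xi=(q_{i+1}-q_i,p_i)_{0\leq i<N}$, and
$$
\mQ(\xi)=\sum_{i<N}p_i\cdot(q_{i+1}-q_i),\qquad
\mA(z,\xi)=\mQ(\xi)+\sum_{i<N}F_{t_i}^{t_{i+1}}(q_{i+1},p_i).
$$
The form $\mQ$ is non-degenerate of index $k=Nd$. The point $q_0$ is a linear function of $(x,\xi)$. Let $u_n$ be mollifications of $u_0$, and set
$$
S_n(z,\xi)=u_n(q_0)+\mA(z,\xi).
$$
The functions $S_n-\mQ$ are $C^2$ and equi-Lipschitz in $(z,\xi)$.

\begin{lem}\label{limit}
Let $u_0$ be Lipschitz. If $z_n\to z=(t,x)$ and $\partial_\xi S_n(z_n,\xi_n)\to0$, then a subsequence of $\xi_n$ converges to the discretization $\xi$ of a characteristic $(q,p)$ ending at $z$. Along this subsequence, $S_n(z_n,\xi_n)$ tends to its action, and
$$
\partial_zS_n(z_n,\xi_n)\to\big(-H(z,p(t)),\,p(t)\big).
$$
\end{lem}

\begin{proof}
The sequence $\xi_n$ is bounded because $\mQ$ is non-degenerate. Extract a subsequence along which $\xi_n$ and $du_n(q_{0,n})$ converge. The second limit belongs to $Du_0(q_0)$, since the Clarke differential is upper semi-continuous with convex values. In the limit, the equations $\partial_\xi S_n=o(1)$ say that it equals $p_0$, and that the points $(q_i,p_i)$ lie on one trajectory, which ends above $x$. The other claims follow from the formulas for the derivatives of $F$; the sum giving $\partial_tS_n$ telescopes.
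\end{proof}

Under Hypothesis \ref{h2}, consider the quadratic form in $(\delta z,\delta\xi)$
$$
M(z,\xi)=\Gamma(q_0)[\delta q_0]^2+d^2\mA(z,\xi).
$$
It depends continuously on $(z,\xi)$, and
\begin{equation}\label{hess}
d^2S_n\leq M+o(1)\quad\text{locally uniformly.}
\end{equation}
Let $M_\xi$ be the restriction of $M$ to $\{\delta z=0\}$. The \emph{index} of a characteristic is the number of negative eigenvalues of $M_\xi$ at its discretization, minus $k$. Thus the index is non-negative if and only if $M_\xi$ is negative definite on some $k$-plane.

Linearizing the critical point equations shows that the kernel of $M_\xi$ is the space of solutions of the linearized system with $\delta p(0)=\Gamma(q(0))\delta q(0)$ and $\delta q(t)=0$. So the index, which is zero for $t=0$, stays zero until the first focal time. It also follows that the index is unchanged when the subdivision is moved continuously. A step of length zero adds a block of signature $(d,d)$, hence the index does not depend on $N$. For $H=H(t,p)$ the generating function $-\int H\,ds$ exists for steps of any length, and one step gives $k=d$ and
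\begin{equation}\label{onestep}
M_\xi=\Gamma[\delta q]^2-2\,\delta p\cdot\delta q-\int_0^t\partial_p^2H(s,p)[\delta p]^2\,ds .
\end{equation}

\subsection{Variational solutions}\label{secvar}

Let $\mQ$ be any non-degenerate quadratic form of index $k$ on $\Rm^m$, and let $f$ be a $C^2$ function with $f-\mQ$ Lipschitz. The critical points of $f$ lie in a ball which depends only on $\mQ$ and on the Lipschitz constant, and the Palais-Smale condition holds. Write $f^b=\{f\leq b\}$, and use homology with coefficients in $\mathbb Z_2$. For $b$ below all critical values, $H_*(\Rm^m,f^b)$ has a single non-zero class. It has degree $k$, and is represented by large discs parallel to the negative space of $\mQ$. A relative cycle in this class is called \emph{descending}, and
$$
\sigma(f)=\inf\{\max\nolimits_Zf: Z\text{ descending}\}.
$$
We need the following standard facts \cite{V2,W1,W2,R1}.
\begin{enumerate}
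\item[(a)] $\sigma(f)$ is a critical value, and is invariant under affine changes of variables. Moreover $\sigma(-f)=-\sigma(f)$.
\item[(b)] If $f'-f$ is bounded, a descending cycle of $f$ with low enough boundary is descending for $f'$. Hence $|\sigma(f')-\sigma(f)|\leq\|f'-f\|_\infty$.
\end{enumerate}
They have two further consequences or analogues.
\begin{enumerate}
\item[(c)] For a linear form $\ell$, we have $\sigma(f-\ell)\to\sigma(f)$ as $\ell\to0$, at a rate which depends only on $\mQ$ and $\mathrm{Lip}(f-\mQ)$. Indeed, after the translation which completes the square in $\mQ-\ell$, the function $f-\ell$ is uniformly close to $f$.
\item[(d)] If $\Phi(x,\xi)-\lambda|x|^2-\mQ(\xi)$ is Lipschitz and $\lambda>0$, then $\sigma(\Phi)\leq\sigma(\Phi(x_1,\cdot))$ for each $x_1$. Indeed, the same large discs represent both classes, so descending cycles of the slice with low boundary are descending for $\Phi$.
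\end{enumerate}

For any Lipschitz $u_0$, the variational solution is the uniform limit
$$
g(t,x)=G_0^tu_0(x)=\lim_n\sigma\big(S_n(t,x,\cdot)\big).
$$
It depends neither on $N$ nor on the cutoff \cite{W1,R1}. By Lemma \ref{limit}, $g(z)$ is the action of a characteristic ending at $z$. The operators $G_s^t$ are defined in the same way from any initial time. They are monotone and preserve Lipschitz classical solutions. By (a), replacing $u_0$ by $-u_0$ and $H$ by $-H(t,x,-p)$ replaces $g$ by $-g$.

\subsection{Viscosity solutions}\label{secvisc}

We write $v(t,\cdot)=V_0^tu_0$. The operators $V_s^t$ are monotone, preserve Lipschitz classical solutions, and satisfy $V_s^tV_\tau^s=V_\tau^t$. The function $v$ is Lipschitz on $[0,T]\times\Rm^d$, and each of its super-differentials $(\eta,p)$ at a point $z$ with $t>0$ satisfies $\eta+H(z,p)\leq0$. Near a point where $v$ is semi-concave, super-differentials and Clarke differentials coincide \cite{CS}. This is why such a point is not defective.

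We will use the theorem of Wei \cite{W1}, extended to Hypothesis \ref{h1} by Roos \cite{R1}: for $u_0$ Lipschitz and $t_i=it/n$,
\begin{equation}\label{wei}
G_{t_{n-1}}^{t_n}\circ\cdots\circ G_{t_0}^{t_1}u_0\longrightarrow V_0^tu_0
\end{equation}
locally uniformly as $n\to\infty$.

\section{Minmax values of Morse functions}\label{secMorse}

We keep the notation of Section \ref{secvar}. For Morse theory in the class $C^2$, see \cite[Chapter 8]{MW}.

\begin{lem}\label{disc}
Let $f$ be a Morse function and $c=\sigma(f)$. Then the set $\{\xi_j\}$ of critical points of Morse index $k$ at level $c$ is not empty.

Assume in addition that all critical points in $f^c$ have Morse index at least $k$, and that each $\xi_j$ is the center of a flat $k$-disc $D_j$ of radius $r$ along which $d^2f\leq-\kappa<0$. Then, for each low enough $b$, there are an index $j$ and a chain $C$ in $f^{c-\kappa r^2/4}$ such that $D_j+C$ is a descending cycle with boundary in $f^b$.
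\end{lem}

\begin{proof}
Take $\eps>0$ small. In the exact sequence
$$
H_k(f^{c-\eps},f^b)\longrightarrow H_k(f^{c+\eps},f^b)\longrightarrow H_k(f^{c+\eps},f^{c-\eps}),
$$
the first group maps to zero in $H_k(\Rm^m,f^b)$ and the second does not, by the definition of $c$. So the third group is not zero, which proves the first claim.

Under the additional assumptions, the discs $D_j$ generate the third group. Choose a regular value $c'$ between $c-\kappa r^2/2$ and $c-\kappa r^2/4$. Then $\partial D_j\subset f^{c'}$, and $H_{k-1}(f^{c'},f^b)=0$ since there is no critical point of Morse index $k-1$ in $f^{c'}$. Hence there are chains $C_j$ in $f^{c'}$ such that $\partial(D_j+C_j)\subset f^b$. The cycles $D_j+C_j$, together with the image of the first group, generate the second group. One of them therefore has a non-zero image in $H_k(\Rm^m,f^b)$.
\end{proof}

\begin{lem}\label{deriv}
Let $\Phi(t,\zeta)$ be $C^2$, with $\Phi(t,\zeta)-\mQ(\zeta)$ Lipschitz. Then $\gamma(t)=\sigma(\Phi(t,\cdot))$ is Lipschitz. If $\gamma$ is differentiable at $t$ and $\Phi(t,\cdot)$ is Morse, then $\Phi(t,\cdot)$ has a critical point $\zeta$ of Morse index $k$ such that
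$$
\Phi(t,\zeta)=\gamma(t),\qquad \partial_t\Phi(t,\zeta)=\dot\gamma(t).
$$
\end{lem}

\begin{proof}
The first claim follows from (b). For $s$ near $t$, the critical points of $\Phi(s,\cdot)$ form finitely many $C^1$ curves $\zeta_j(s)$, non-degenerate and of constant Morse index. By Lemma \ref{disc}, one curve of Morse index $k$ satisfies $\gamma(s)=\Phi(s,\zeta_j(s))$ along a sequence $s\to t$, $s\neq t$. The two sides then have the same value and the same derivative at $t$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secthm1}

The main step shows where a sequence of approximate sub-solutions must break down if its limit exceeds $g$. For a smooth function $w_n$, we write
$$
r_n=\partial_tw_n+H(t,x,\partial_xw_n).
$$

\begin{prop}\label{key}
Let $u_0$ be Lipschitz and $0<t_1\leq T$. Let $w_n$ be equi-Lipschitz $C^2$ functions on $[0,t_1]\times\Rm^d$ converging uniformly to $w$. Assume that $w(0,\cdot)\leq u_0$ and that $w(t_1,x_1)>g(t_1,x_1)$ for some $x_1$. Then there are a characteristic, ending at a point $z\in\,]0,t_1]\times\Rm^d$, and points $z_n\to z$ such that, along a subsequence:
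\begin{enumerate}
\item the action $a$ of the characteristic satisfies $a<w(z)$;
\item $\limsup|\partial_xw_n(z_n)|<L+1$ and $\liminf r_n(z_n)>0$;
\item if Hypothesis \ref{h2} holds and the characteristic has non-negative index, then the matrices $\partial_x^2w_n(z_n)$ are bounded from above.
\end{enumerate}
\end{prop}

\begin{proof}
Write $w(t_1,x_1)-g(t_1,x_1)=3\delta$, and let $K>0$ be a Lipschitz constant of $H$. Since $w$ is Lipschitz and $w(0,\cdot)\leq u_0$, there is $C_1>0$ such that every characteristic ending at a point $z$ has action at least $w(z)-C_1$. Fix $\lambda>0$ with
\begin{equation}\label{lambda}
2\sqrt{C_1\lambda}<\min\big(1,\ \delta/(Kt_1)\big).
\end{equation}
We treat $x$ as one more minmax variable. For $\zeta=(x,\xi)$, set
$$
\Phi_n(t,\zeta)=S_n(t,x,\xi)-w_n(t,x)+\lambda|x-x_1|^2-\ell_n(\zeta),\qquad
\gamma_n(t)=\sigma(\Phi_n(t,\cdot)).
$$
Here $\ell_n\to0$ are linear forms such that $\Phi_n(t,\cdot)$ is Morse for almost every $t$. They exist by the theorems of Sard and Fubini. The quadratic part $\lambda|x|^2+\mQ(\xi)$ has index $k$ and the remainders are equi-Lipschitz. All critical points therefore lie in a fixed compact set, and Lemma \ref{limit} applies to any sequence of them.

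By (c) and (d), $\limsup\gamma_n(t_1)\leq-3\delta$. By Lemma \ref{limit}, each limit point of $\gamma_n(0)$ has the form $u_0(x)-w(0,x)+\lambda|x-x_1|^2\geq0$. For $n$ large we thus have $\gamma_n(0)>-\delta$ and $\gamma_n(t_1)<-2\delta$. After the last time at which $\gamma_n=-\delta$, we have $\gamma_n<-\delta$, and $\dot\gamma_n<-\delta/t_1$ on a set of positive measure. Lemma \ref{deriv} gives a time $s_n$ and a critical point $\zeta_n=(x_n,\xi_n)$ of $\Phi_n(s_n,\cdot)$, of Morse index $k$, with
\begin{equation}\label{drop}
\Phi_n(s_n,\zeta_n)<-\delta,\qquad \partial_t\Phi_n(s_n,\zeta_n)<-\delta/t_1 .
\end{equation}
Put $z_n=(s_n,x_n)$. Along a subsequence, $z_n\to z=(t,x)$ and $\xi_n$ converges to the discretization $\xi$ of a characteristic $(q,p)$ ending at $z$.

The first inequality in (\ref{drop}) gives
$$
a-w(z)+\lambda|x-x_1|^2\leq-\delta .
$$
This proves (1). It excludes $t=0$, where $a=u_0(x)\geq w(z)$. It also gives $2\lambda|x-x_1|\leq2\sqrt{C_1\lambda}$.

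The equation $\partial_x\Phi_n=0$ shows that $\partial_xw_n(z_n)\to p(t)+2\lambda(x-x_1)$, whose norm is less than $L+1$. Since $\partial_tS_n(z_n,\xi_n)\to-H(z,p(t))$, we get
\begin{align*}
r_n(z_n)&=-\partial_t\Phi_n(s_n,\zeta_n)+H\big(z,p(t)+2\lambda(x-x_1)\big)-H(z,p(t))+o(1)\\
&\geq \delta/t_1-2K\sqrt{C_1\lambda}+o(1).
\end{align*}
With (\ref{lambda}), this proves (2).

Assume finally that $M_\xi(z,\xi)\leq-2\kappa<0$ on a $k$-plane $E$. Let $\mu_n$ be the largest eigenvalue of $\partial_x^2w_n(z_n)$, and $e_n$ a unit eigenvector. By (\ref{hess}), there is $C$ such that, for $n$ large, $\tau\in\Rm$ and $e\in E$,
$$
\partial_\zeta^2\Phi_n(s_n,\zeta_n)[(\tau e_n,e)]^2\leq-\kappa|e|^2+C|\tau||e|+(C-\mu_n)\tau^2 .
$$
If $\mu_n>C+C^2/(4\kappa)$, the right hand side is negative definite on a space of dimension $k+1$. This is impossible because $\zeta_n$ has Morse index $k$, and (3) follows.
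\end{proof}

We apply this to the following approximation of $v$, constructed in Appendix \ref{appreg}.

\begin{lem}\label{reg}
Let $t_1<T$. There are smooth equi-Lipschitz functions $w_n$ on $[0,t_1]\times\Rm^d$, converging uniformly to $v$, with the following property. Suppose that $z_n\to z\in\,]0,t_1]\times\Rm^d$ along a subsequence. If $z$ is not defective, or if the matrices $\partial_x^2w_n(z_n)$ are bounded from above, then $\limsup r_n(z_n)\leq0$ along this subsequence.
\end{lem}

To prove Theorem \ref{thm1}, we may assume that $T$ is finite. Suppose that $v(t_1,x_1)>g(t_1,x_1)$ with $t_1<T$, and apply Proposition \ref{key} to the functions of Lemma \ref{reg}. We obtain a characteristic ending at a point $z$ with action $a<v(z)$, and $\liminf r_n(z_n)>0$. By Lemma \ref{reg}, the point $z$ is defective and $\partial_x^2w_n(z_n)$ is not bounded from above. By (3), the characteristic has negative index. This contradicts the hypothesis. \qed

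\medskip
Proposition \ref{key} also gives the comparison with smooth super-solutions, in the form needed in Section \ref{secthm3}.

\begin{lem}\label{barrier}
Let $u_0$ be Lipschitz. Let $\psi$ be $C^1$ on $[0,T]\times\Rm^d$, with bounded derivative and $\psi(0,\cdot)\geq u_0$. Assume that $\partial_t\psi+H(t,x,\partial_x\psi)\geq0$ wherever $|\partial_x\psi|\leq L+1$. Then $g\leq\psi$ and $v\leq\psi$.
\end{lem}

\begin{proof}
By continuity, it is enough to consider times $t_1<T$. If $g(t_1,x_1)>\psi(t_1,x_1)$, apply Proposition \ref{key} to $-u_0$, to $-H(t,x,-p)$, and to mollifications $w_n$ of $w=-\psi$, using a kernel which only involves later times. Since $dw_n(z_n)\to-d\psi(z)$, conclusion (2) contradicts the assumption on $\psi$.

The function $v-\psi$ is bounded from above. If it is positive somewhere, then $v-\psi-\eps/(T-t)-\lambda|x|^2$ has a positive maximum for a fixed small $\eps$ and all small $\lambda$. At the maximum, $0<t<T$, and $\lambda|x|\to0$ as $\lambda\to0$. There we have $|\partial_x\psi+2\lambda x|\leq L$ and
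$$
\partial_t\psi+\eps/T^2+H(t,x,\partial_x\psi+2\lambda x)\leq0 .
$$
For $\lambda$ small, this again contradicts the assumption on $\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secthm2}

Take $T>t_0$, and consider the functions $f=S_n(z,\cdot)-\ell$, where $\ell$ is a linear form in $\xi$. We claim that there are $r,\kappa>0$ with the following property. If $|z-z_0|<r$, $n>1/r$ and $|\ell|<r$, then for each critical point $\xi$ of $f$ with $f(\xi)\leq\sigma(f)$ there is a $k$-plane $E$ such that
\begin{equation}\label{unif}
M_\xi(z',\xi')\leq-2\kappa\ \text{ on }E\quad\text{whenever } |z'-z|\leq r,\ |\xi'-\xi|\leq r .
\end{equation}
Otherwise, take counterexamples with $r=\kappa\to0$. By Lemma \ref{limit} and (c), they accumulate at a characteristic ending at $z_0$ with action at most $g(z_0)$. Its index is non-negative, so $M_\xi$ is negative definite on a $k$-plane there. By continuity of $M$, this contradicts the choice of the counterexamples.

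All the points involved lie in a fixed compact set. On this set $M$ is bounded and, by (\ref{hess}), $d^2S_n\leq M+\kappa$ for $n$ large. Fix $z$ with $|z-z_0|<r$, and choose $\ell$ so that $f$ is Morse. Put $c=\sigma(f)$. Lemma \ref{disc} applies to the discs of radius $r$ parallel to the planes $E$. It gives a descending cycle $D+C$, where $D$ is such a disc, centered at a critical point $\xi$ of level $c$, and $f\leq c-\kappa r^2/4$ on $C$.

We use the same cycle for $f'=S_n(z+h,\cdot)-\ell$. Let $K$ be a bound for $|\partial_zS_n|$, and put $P=\partial_zS_n(z,\xi)$. If $2K|h|\leq\kappa r^2/4$, then on $C$
$$
f'\leq c-\kappa r^2/4+K|h|\leq c+P\cdot h .
$$
If $|h|\leq r$ and $\xi+e\in D$, then Taylor's formula and (\ref{unif}) give
$$
f'(\xi+e)\leq c+P\cdot h-\tfrac{\kappa}{2}|e|^2+C_2|h||e|+C_2|h|^2\leq c+P\cdot h+C_3|h|^2 .
$$
Hence $\sigma(f')\leq c+P\cdot h+C_3|h|^2$ for $|h|\leq\rho$, where $\rho>0$ and $C_3$ do not depend on $z$, $n$ or $\ell$. Let $n\to\infty$ and $\ell\to0$. By Lemma \ref{limit}, there is $p\in\Rm^d$ such that
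$$
g(z+h)\leq g(z)+\big(-H(z,p),p\big)\cdot h+C_3|h|^2\qquad\text{for }|h|\leq\rho .
$$
Since this holds at every $z$ near $z_0$, the function $g$ is semi-concave there. A smooth function touching $g$ from below at $z$ must have differential $(-H(z,p),p)$, so $g$ is a super-solution. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Before $T^*$ there is no characteristic of negative index, and before $T^v$ there is no defective point. The first two claims thus follow from Theorems \ref{thm1} and \ref{thm2}.

Let $\Gamma=BI$, and let $(q,p)$ be a characteristic. There is a Lipschitz $C^2$ function $f_0$ with $|d^2f_0|\leq B$, $df_0(q(0))=p(0)$ and $d^2f_0(q(0))=BI$, see \cite[Section 3]{B}. The corresponding classical solution $f$ exists on $[0,T(B)[$. On this interval, the relevant solutions of the linearized system satisfy $\delta p=\partial_x^2f\,\delta q$. So there is no focal time, and the index is zero.
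\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $\Gamma=d^2u_0$ and $t>0$. The form (\ref{onestep}) is non-positive on the $d$-dimensional space $W=E_q\times E_q^\perp$. Let $(\delta q,\delta p)\in W$ belong to the kernel of $M_\xi$. Then the form vanishes on this vector, which forces $\delta p=0$. The kernel equation $\delta q=-t\,d^2H\,\delta p$ then gives $\delta q=0$. A form which is non-positive on a $d$-dimensional space meeting its kernel trivially has at least $d$ negative eigenvalues. All indices are therefore non-negative, and $T^*=\infty$.
\end{proof}

\section{The convexified front}\label{secthm3}

We prove Theorem \ref{thm3}. From now on, $H$ is the original Hamiltonian, without cutoff. To each quadruple $j=(t,q,p,a)$ we associate the paraboloid
$$
P_j(x)=a+p\cdot(x-q)+\tfrac12B(t)(x-q)\cdot(x-q).
$$

\begin{lem}\label{parab}
Let $j(s)$, $s\in[s_0,T]$, be an orbit, and let $u$ be a Lipschitz function with $u\leq P_{j(s_0)}$. Then $G_{s_0}^su\leq P_{j(s)}$ and $V_{s_0}^su\leq P_{j(s)}$ for all $s\in[s_0,T]$.
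\end{lem}

\begin{proof}
For $C$ large and $\eps$ small, $B(s)+\eps e^{Cs}I$ still satisfies (\ref{ric}), because $\partial^2_{(x,p)}H$ is bounded. We may thus assume that $B\geq\beta I$ with $\beta>0$. Put $\phi(s,x)=P_{j(s)}(x)$ and $y=x-q(s)$. Then
$$
\partial_s\phi+H(s,x,\partial_x\phi)=H(s,q+y,p+By)-H(s,q,p)+(\dot p-B\dot q)\cdot y+\tfrac12\dot By\cdot y .
$$
The right hand side vanishes at $y=0$, and so does its gradient in $y$, by (\ref{HS}). It is convex in $y$, by (\ref{ric}). Hence $\phi$ is a super-solution.

It remains to make $\phi$ Lipschitz. Let $L$ be the constant of Section \ref{secCauchy} associated to $u$. Let $\theta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. Take $R$ with $\beta R>\max|p|+L+1$, put $\Lambda=\max|p|+R\max\|B\|$, and set
$$
\psi=\theta(|y|/R)\,\phi+\big(1-\theta(|y|/R)\big)\big(a(s)+\Lambda|y|\big).
$$
This function is $C^1$ with bounded derivative. Since $\Lambda\geq L$, we have $u\leq a(s_0)+\Lambda|y|$, hence $u\leq\psi(s_0,\cdot)$. We also have $\phi\leq a+\Lambda|y|$ for $|y|\leq2R$. So, for $|y|\geq R$, the radial derivative of $\psi$ is at least $\min(\beta R-|p|,\Lambda)>L+1$. Lemma \ref{barrier} therefore applies to $\psi$, from the initial time $s_0$. It gives the two inequalities on $\{|y|\leq R\}$, and $R$ is arbitrarily large.
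\end{proof}

\noindent\textit{The variational solution.}
We have $u_0\leq P_j$ for $j\in\mW_0$. By Lemma \ref{parab}, $g_t\leq P_j$ for each $j\in\mW$ with time $t$. On the other hand, $g(t,x)$ is the action of some characteristic ending at $(t,x)$. This proves the formula for $g$. It also shows that $g_t=\min_jP_j$, whence $\partial_x^2g\leq B(t)$.

Moreover, $g$ is touched from above at each point by one of the functions $P_{j(s)}(x)$ of $(s,x)$. These have uniformly bounded second derivatives on the tubes $\{|x-q(s)|\leq1\}$, and the speeds $|\dot q|$ are uniformly bounded. So $g$ is semi-concave on $[0,T]\times\Rm^d$.

\medskip
\noindent\textit{The viscosity solution.}
The set of quadruples $j=(t,q,p,a)$ such that $v_t\leq P_j$ contains $\mW_0$. It is forward invariant by Lemma \ref{parab} and the Markov property of $V$. Its fibers are convex, since $P_j$ is affine in $(p,a)$. It thus contains $\widehat{\mW}$, and $v(t,x)\leq a$ for all $(t,x,p,a)\in\widehat{\mW}$.

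For the reverse inequality, put $t_i=it/n$, $U_0=u_0$ and $U_{i+1}=G_{t_i}^{t_{i+1}}U_i$. By the first part of the proof, applied from each time $t_i$, we have $d^2U_i\leq B(t_i)$. We show by induction that
$$
J_i:=\{(t_i,x,p,U_i(x)) : x\in\Rm^d,\ p\in DU_i(x)\}\subset\widehat{\mW}.
$$
Assume this for $i$. Transport $J_i$ to time $t_{i+1}$, and let $J$ be the set of those images $(t_{i+1},x,p,a)$ for which $a=U_{i+1}(x)$. The set $J$ is closed, is contained in $\widehat{\mW}$, and has a point over each $x$. For $j\in J$, the paraboloid $P_j$ touches $U_{i+1}$ from above at $x$. Hence $p=dU_{i+1}(x)$ whenever $U_{i+1}$ is differentiable at $x$. Being closed, $J$ contains all limits of such differentials. Their convex hull is the Clarke differential, so $J_{i+1}\subset\widehat{\mW}$.

In particular, $U_n(x)$ is the height of a point of $\widehat{\mW}$ over $(t,x)$. By (\ref{wei}), $U_n\to v_t$. This proves the formula for $v$ and the bound $\partial_x^2v\leq B(t)$.

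Finally, the functions $v_s$, $s\leq T$, are uniformly Lipschitz and uniformly semi-concave. By \cite[Theorem 1]{B}, applied after a cutoff, $v$ is semi-concave on $[s,s+\tau]\times\Rm^d$ for some $\tau>0$ independent of $s$. Finitely many overlapping strips of this kind cover $[0,T]\times\Rm^d$. \qed

\begin{proof}[Proof of Addendum \ref{ad1}]
The matrix $B(t)=b(t)I$ satisfies (\ref{ric}). For $H=H(p)$ we take $A_0=A_1=0$, and $b$ is finite until the time $1/(A_2B_0)$. If $t>1/(A_2B_0)$, there are $p_0$, a unit vector $e$ and $\eps>0$ such that $tB_0\,d^2H(p_0+se)[e]^2<-1$ for $|s|\leq\eps$. The function
$$
u_0(x)=\max_{|s|\leq\eps}\big((p_0+se)\cdot x-s^2/(2B_0)\big)
$$
is convex, Lipschitz and $B_0$-semi-concave. By the Hopf formula (see \cite[Section 6]{B}, with signs reversed),
$$
v(t,x)=g(t,x)=\max_{|s|\leq\eps}\big((p_0+se)\cdot x-s^2/(2B_0)-tH(p_0+se)\big).
$$
The expression in brackets is convex in $s$. So $v_t=g_t$ is the maximum of two affine functions with different slopes, and it is not semi-concave.
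\end{proof}

\section{Examples}\label{secex}

We prove Proposition \ref{propex}. The functions $\tau$ and $\mu$ below are smooth, with bounded derivatives.

\subsection{Loss of the inequality}

Let $u_0(x)=x^2/2$ for $|x|\leq1$ and $u_0(x)=|x|-1/2$ otherwise. Take $\Gamma=1$ and
$$
H=-\dot\tau(t)\,p^2/2,
$$
where $\tau(0)=0$, $\tau<1$ on $[0,1[$, and $\tau(1)=1$. For $t>1$ we take $\tau(t)=1+e^{-1/(t-1)}\sin(1/(t-1))$. The function $B=1/(1-\tau)$ satisfies (\ref{ric}) with equality on $[0,1[$. The form (\ref{onestep}) is $\delta q^2-2\delta p\,\delta q+\tau\,\delta p^2$. The index is therefore $0$ if $\tau<1$ and $-1$ otherwise, and $T^*=1$.

There are times $t_n\downarrow1$ such that $\tau(t_n)=1$ and $m_n:=\max_{[0,t_n]}\tau>1$. A characteristic starting at $q_0$ with momentum $p$ has position $q_0-\tau p$ and action $u_0(q_0)-\tau p^2/2$. Those ending at $(t_n,0)$ have $p=q_0\in[-1,1]$ and action $0$. Hence $g(t_n,0)=0$.

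The affine solutions $\pm x+(\tau(t)-1)/2$ start below $u_0$, so they stay below $v$. At a time where $\tau=m_n$, we thus have $v\geq(m_n-1)/2$ on the whole line. Constants are solutions, so this bound persists, and
$$
v(t_n,0)\geq(m_n-1)/2>0=g(t_n,0).
$$
By Corollary \ref{cor1} this forces $T^v\leq1$, and (1) is proved.

One can also choose $\dot\tau\leq1$, with $\tau$ exceeding $1$ and coming back to $1$ at time $1+\eps$. Among Hamiltonians $H(t,p)$, the time $1/(A_2B_0)$ of Addendum \ref{ad1} is therefore also optimal for the inequality $v\leq g$.

\subsection{Loss of semi-concavity}

Let $u_0=-|x|$ and $\Gamma=0$. Take
$$
H=\dot\tau(t)\,p^2/2+\dot\mu(t)K(x,p).
$$
The function $\tau$ increases from $0$ to $1$ on $[0,1]$, decreases to $0$ on $[1,2]$, and vanishes afterwards. The function $\mu$ vanishes on $[0,2]$ and then increases to $\pi$.

At time $2$, each characteristic is back at its starting point. The characteristics then fill the curve $\mathcal L=\{(x,p):p\in Du_0(x)\}$, and $g_2=u_0$. The Lax-Oleinik formulas give $v_1=-|x|-1/2$, and then
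$$
v_2(x)=-(1+x^2)/2\ \text{ for }|x|\leq1,\qquad v_2(x)=-|x|\ \text{ for }|x|\geq1 .
$$
Since $\mathcal L$ and the graph of $dv_2$ are different, we can twist one without touching the other.

Let $\omega(\rho)$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ for $\rho\geq1/5$, with $\rho\,\omega'(\rho)\geq-1/4$. Set $K=\int_\rho^\infty s\,\omega(s)\,ds$, where $\rho$ is the distance from $(x,p)$ to a chosen center. The flow of $K$ rotates the circles around this center counterclockwise, with angular speed $\omega(\rho)$. Consider a line through the center making an angle $\theta_0\in[-\pi/4,0]$ with the $x$-axis. After time $\mu$, the tangent to its image makes the angle
$$
\theta_0+\mu\,\omega(\rho)+\arctan\big(\mu\rho\,\omega'(\rho)\big)\ \in\ ]-\pi/2,\ \theta_0+\mu] .
$$
The image is thus a smooth graph while $\mu<\pi/2-\theta_0$. Its slope at the center is $\tan(\theta_0+\mu)$, which tends to $+\infty$.

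Take first the center $(1/2,-1/2)$. Then $K$ vanishes near $\mathcal L$. Along each characteristic, the linearized flow preserves the line $\delta p=0$, so there is no focal time and $T^*=\infty$. The graph of $dv_2$ crosses the support of $K$ along a diameter, with $\theta_0=-\pi/4$. Its transported image gives a Lipschitz $C^1$ solution while $\mu<3\pi/4$, and this solution is $v$. Hence $\partial_x^2v(t,1/2)\to+\infty$ in finite time. This proves (2).

Take now the center $(1/2,-1)$. Then $K$ vanishes near the graph of $dv_2$, so $v$ is the same as for $\mu\equiv0$. Theorem \ref{thm3} with $B=0$ gives $T^v=\infty$. The curve $\mathcal L$ crosses the support of $K$ along a diameter, with $\theta_0=0$. For $t\geq2$ and $\mu<\pi/2$, a single characteristic ends at each $(t,x)$ with $x>0$, and its action is $g(t,x)$. Hence $\partial_x^2g(t,1/2)\to+\infty$ in finite time. This proves (3). \qed

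\medskip
In these last two examples, Corollary \ref{cor1} gives $v\leq g$ for all times, although one of the two solutions stops being semi-concave.

\appendix
\section{A regularization of the viscosity solution}\label{appreg}

We prove Lemma \ref{reg}. The constants below do not depend on $\eps$. We start from the sup-convolution (see \cite{LL})
$$
v^\eps(t,x)=\max_y\Big(v(t,y)-\frac{|x-y|^2}{2\eps}\Big).
$$
These functions are equi-Lipschitz, converge uniformly to $v$, and satisfy $\partial_x^2v^\eps\geq-I/\eps$. If $v^\eps$ is differentiable at $(t,x)$, then $dv^\eps(t,x)$ is a super-differential of $v$ at $(t,y)$, where $y$ is a maximizer, and $|y-x|\leq2L\eps$. Consequently,
\begin{equation}\label{sub}
\partial_tv^\eps+H(t,x,\partial_xv^\eps)\leq C\eps\quad\text{almost everywhere.}
\end{equation}

Let $\rho_1$ be a smooth even probability density supported in $[-1,1]$ and non-increasing on $[0,1]$. Since $\int_{|s|}^1\rho_1\leq\rho_1(s)$, we have $\int|f-f(0)|\rho_1\leq\int|f'|\rho_1$. Let $\rho$ be the product of $d$ copies of $\rho_1$, rescaled to the size $\eps^2$. Changing one coordinate at a time, we obtain the Poincar\'e inequality
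$$
\int\big|f(y)-(\rho*f)(x)\big|\,\rho(x-y)\,dy\leq2\eps^2\sum_i\big(\rho*|\partial_if|\big)(x).
$$
By approximation, it holds for functions of locally bounded variation.

Let $W=\rho*v^\eps$, the convolution being in $x$ only. We apply the last inequality to $f=\partial_xv^\eps(t,\cdot)$. The matrix measure $\partial_x^2v^\eps+I/\eps$ is non-negative, so its entries are controlled by its trace. This gives
$$
\int\big|\partial_xv^\eps(t,y)-\partial_xW(t,x)\big|\,\rho(x-y)\,dy\leq C\eps^2\big(\Delta_xW(t,x)+2d/\eps\big).
$$
We convolve (\ref{sub}) with $\rho$ and use that $H$ is Lipschitz. For almost every $t$, we get
$$
\partial_tW+H(t,x,\partial_xW)\leq C\eps+C_0\eps^2\Delta_xW,
$$
with a constant $C_0\geq0$. Finally, let $w^\eps(t,x)$ be the average of $W(t+s,x)$ against a smooth probability density supported in $0<s<\eps^3$. The function $\partial_xW$ is $C\eps^{-2}$-Lipschitz in $t$, so
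\begin{equation}\label{visc}
\partial_tw^\eps+H(t,x,\partial_xw^\eps)\leq C\eps+C_0\eps^2\Delta_xw^\eps .
\end{equation}

Take $w_n=w^{\eps_n}$ with $\eps_n\to0$, and let $z_n\to z$. If $\partial_x^2w_n(z_n)$ is bounded from above, then (\ref{visc}) gives $\limsup r_n(z_n)\leq0$. In all cases, $dw_n(z_n)$ is an average of super-differentials of $v$ at points within distance $C\eps_n$ of $z_n$. Its limit points therefore belong to $Dv(z)$. If $z$ is not defective, this also gives $\limsup r_n(z_n)\leq0$. \qed

\end{document}
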